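\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{theorem}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\fg{\mathfrak{g}}
\def\fd{\mathfrak{d}}
\def\ba{\boldsymbol{a}}
\def\bp{\boldsymbol{p}}
\def\by{\boldsymbol{y}}
\def\ri{\mathrm{i}}
\def\rRe{\operatorname{Re}}
\def\diag{\operatorname{diag}}
\def\disc{\operatorname{disc}}
\def\ad{\operatorname{ad}}
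\def\vG{\varGamma}
\def\hgF{{}_2F_1}
\def\pf{\noindent{\it Proof}. }
\def\eop{\hfill$\Box$\par\medskip}
\title{\bf Rationality and Finiteness for Gamma Evaluations of the
Hypergeometric Function along Algebraic Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Iwasaki proved rationality and finiteness theorems for gamma product formulas
of Gauss series with linear parameters and a fixed argument.
We let the parameters and the argument be arbitrary algebraic functions of one
variable, and we replace the product formula by any algebraic differential
equation over a field generated by gamma functions.
Outside the resonant, dihedral and Kummer families, such an equation forces the
argument to be constant and the parameters, if they vary, to move on one of
finitely many rational lines, up to integer translation.
The function is then a sum of at most two gamma products.
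The resonant case is classified as well.
\end{abstract}

\section{Introduction} \label{sec:intro}

In \cite{I1,I2} Iwasaki investigates the arithmetic behind a
{\sl gamma product formula} (GPF)
\begin{equation} \label{eqn:gpf}
\hgF(pw+a,\,qw+b;\,rw;\,x)=C\cdot d^w\cdot
\frac{\vG(w+u_1)\cdots\vG(w+u_m)}{\vG(w+v_1)\cdots\vG(w+v_n)}.
\end{equation}
His Problem I asks for the sextuples $(p,q,r;a,b;x)$ with such a formula.
His Problem II requires only that $w\mapsto w+1$ multiply the left-hand side by
a rational function. Two of the real domains he treats, both with $0<x<1$, are
\[
\cD^-:\ p,q>0,\ p+q<r, \qquad\qquad \cF^-:\ p,q<0<r.
\]
Using duality and reciprocity he proves that in $\cD^-$ the numbers $a,b$ are
rational, $x$ is algebraic, and each $(p,q,r)$ carries finitely many solutions
\cite[Theorem 2.3, Corollary 2.4]{I2}.
Iwasaki and Kusakabe \cite{IK} obtain results of this kind on the boundary $q=0$.
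For the evaluations produced by Ebisu's contiguity method \cite{Ebisu2},
Beukers and Forsg{\aa}rd \cite{BF} explain the value of $x$ by a coincidence of
two critical values.

The shape of \eqref{eqn:gpf} contains three assumptions: the argument is fixed,
the parameters are linear, and there is a single product.
Each of them excludes true identities. In Gosper's formula (see \cite{Ebisu1})
\begin{equation} \label{eqn:gosper}
\hgF\Big(1-a,\,b;\,b+2;\,\frac{b}{a+b}\Big)=(b+1)\Big(\frac{a}{a+b}\Big)^a
\end{equation}
the argument varies. The series contiguous to Kummer's sum are sums of two
products, and one product may drop out along a curve \cite{V1}.
For instance, with $c:=\beta+2-2\alpha$,
\[
\hgF(\alpha,\beta;\beta-\alpha+5;-1)
=-2\,\frac{\beta+c+2}{c+1}\cdot
\frac{B\big(\frac{\beta+1}{2},1-\alpha\big)}{B(\beta,5-\alpha)}
\]
on the hyperbola $\beta^2+6\beta c+c^2+14\beta+2c=0$.
Indeed, Euler's integrand is $s^{\beta-1}(1-s^2)^{-\alpha}(1-s)^4$, and the
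contributions of the even powers in $(1-s)^4$ cancel there.
In this article all three assumptions are removed.

\begin{definition}
By {\sl data} we mean a quadruple $\lambda=(\alpha,\beta;\gamma;z)$ of algebraic
functions of $w$ over $\C$ such that $(\alpha,\beta,\gamma)$ is not constant,
$\gamma$ is not a constant in $\Z_{\le0}$, and $z\not\equiv0,1$.
On a small disk we put
\[
f(w;\lambda):=\hgF(\alpha(w),\beta(w);\gamma(w);z(w)),
\]
using any fixed branch of $\hgF$ in its argument.
\end{definition}

\begin{definition} \label{def:type}
A {\sl gamma product} is a finite product
$\prod_i d_i^{\,e_i}\prod_j\vG(u_j)^{\pm1}$ in which $d_i,e_i,u_j$ are algebraic
functions of $w$. A function is {\sl of gamma type} if, for some algebraic
functions $u_1,\dots,u_m$, it satisfies a nontrivial algebraic differential
equation over the differential field $\C\langle\vG(u_1),\dots,\vG(u_m)\rangle$.
\end{definition}

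Everything built from gamma products by algebraic operations, exponentials,
logarithms, differentiation and integration is of gamma type.
Constant parameters are excluded because $f$ is then of gamma type for a
trivial reason, namely the hypergeometric equation.

\begin{problem} \label{prob:main}
For which data $\lambda$ is $f(w;\lambda)$ of gamma type?
\end{problem}

The answer is phrased in terms of the exponents of Euler's integrand,
\begin{equation} \label{eqn:theta}
\theta=(\theta_1,\theta_2,\theta_3,\theta_4)
:=(\beta,\ \gamma-\beta,\ -\alpha,\ \alpha-\gamma),
\end{equation}
which belong to the points $(s_1,s_2,s_3,s_4)=(0,1,1/z,\infty)$.

\begin{definition}
The data $\lambda$ is {\sl resonant} if some $\theta_i$ is a constant integer.
It is {\sl dihedral} if two of $\gamma$, $\beta-\alpha$, $\alpha+\beta-\gamma$,
that is, two of the sums $\theta_1+\theta_i$ $(i=2,3,4)$, are constants in
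$\frac12+\Z$. It is {\sl Kummer} if $z$ is constant and one of the two functions
listed under its value is a constant integer:
\[
\begin{array}{c|c|c}
z=-1 & z=1/2 & z=2 \\ \hline
\gamma+\alpha-\beta,\ \ \gamma-\alpha+\beta &
\alpha+\beta,\ \ 2\gamma-\alpha-\beta &
\gamma-2\alpha,\ \ \gamma-2\beta
\end{array}
\]
Equivalently, a M\"obius involution exchanges two points $s_i,s_j$ and fixes the
other two, and $\theta_i-\theta_j$ is a constant integer.
A line in $\C^3$ with primitive integer direction $(p,q,r)$ has {\sl degree}
$\frac12(|p|+|q|+|r-p|+|r-q|)$.
\end{definition}

\section{Main Results} \label{sec:results}

The first theorem extends rationality and finiteness to the setting of
Problem \ref{prob:main}. Linearity of the parameters and constancy of the
argument now belong to the conclusion.

\begin{theorem} \label{thm:main}
There is a finite set $\cS$ of pairs $(L,x)$, where $L\subset\C^3$ is a line
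defined over $\Q$ of degree at most $6$ and $x$ is an algebraic number, such that
for nonresonant data $\lambda$ the following are equivalent.
\begin{enumerate}
\item $f(w;\lambda)$ is of gamma type.
\item $f(w;\lambda)$ is a finite sum of gamma products.
\item $\lambda$ is dihedral, Kummer or {\sl sporadic}. The last term means that,
for some $(L,x)\in\cS$, we have $z\equiv x$ and $(\alpha,\beta,\gamma)$ moves on
a translate of $L$ by a vector in $\Z^3$.
\end{enumerate}
In the sporadic case two gamma products suffice.
\end{theorem}

For resonant data, Euler's transformation and the exchange of $\alpha$ and
$\beta$ reduce us to $\beta\equiv N\in\Z$. If $N\le0$ then $f$ is algebraic.
For the other case define algebraic functions $G_n$ by $G_0=0$, $G_1=1$ and
\begin{equation} \label{eqn:rec}
n(1-z)G_{n+1}=\{2n-\gamma+(\alpha-n)z\}G_n+(\gamma-n)G_{n-1}.
\end{equation}

\begin{theorem} \label{thm:res}
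Let $\beta\equiv N\in\Z_{>0}$. Then $f(w;\lambda)$ is of gamma type if and only
if one of the following holds identically.
\begin{enumerate}
\item $G_N=0$.
\item One of $\alpha$, $\gamma-\alpha$, $1-\gamma$ lies in $\Z_{\le0}$.
\item $\lambda$ is Kummer.
\item $\gamma-\alpha\in\Z_{>0}$ and $z$ is a root of unity, or
$\alpha\in\Z_{>0}$ and $z/(z-1)$ is a root of unity.
\end{enumerate}
\end{theorem}

Case (1) is the mechanism behind \eqref{eqn:gosper} and its generalization in
\cite{Ebisu1}. Case (4) produces digamma functions.
Specialized to \eqref{eqn:gpf}, Theorem \ref{thm:main} answers the question in
\cite[Remark 2.6(3)]{I2} and the first question in \cite[Problem 9.6]{I2}.

\begin{corollary} \label{cor:iwasaki}
Every solution to Problem {\rm I} or {\rm II} in $\cF^-$ has $p,q,r\in\Q$.
In $\cD^-\cup\cF^-$ only finitely many solutions are primitive, that is, not
obtained from another solution by multiplying $(p,q,r)$ by an integer $\ge2$.
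\end{corollary}

\begin{remark}
Some comments on scope and method follow.
\begin{enumerate}
\item The bound $6$ is attained by the solution $(1,1,6;0,\frac12;\frac45)$ in
\cite[Table 1]{I1}. We do not tabulate $\cS$.
\item The derivations in \S\ref{sec:der} are infinitesimal forms of the
exponential torus of Martinet and Ramis \cite{MR}. Generating a Galois group by a
connection matrix is an idea used by Etingof \cite{Etingof}.
The alternative in the proof of Proposition \ref{prop:fe} is modeled on Cassidy's
description of differential subgroups of $SL_2$ \cite{Cassidy}, and
\S\ref{sec:vary} is an argument of parameterized monodromy, for which see
\cite{Dreyfus}. The map $\varphi$ in \S\ref{sec:fin} is the one used in \cite{BF}.
\item On a line of integral direction, $f$ satisfies a difference equation, and
\cite{HS,AS} relate differential transcendence to its Galois group.
A general curve admits no shift, and \S\ref{sec:der} supplies a substitute.
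For independence results related to Lemma \ref{lem:order}, see \cite{DP}.
\end{enumerate}
\end{remark}

The implication (1)$\Rightarrow$(3) of Theorem \ref{thm:main} is proved in
\S\S\ref{sec:der}--\ref{sec:fin} for constant $z$ and in \S\ref{sec:vary} for
varying $z$. The converse and the corollary are in \S\ref{sec:gpf}.
Theorem \ref{thm:res} is proved in \S\ref{sec:res}.

\section{Two Derivations and the Gamma Function} \label{sec:der}

Differential algebraicity is transitive. In Definition \ref{def:type} we may
therefore replace $\vG$ by $\psi:=\vG'/\vG$, and adjoin or remove differentially
algebraic coefficients.

Let $y$ be differentially algebraic over a differential field $K$ of meromorphic
functions. Fix a nonzero differential polynomial $P$ over $K$ of least degree
with $P(y)=0$. Then
\[
\sum_r\frac{\partial P}{\partial y^{(r)}}(y)\,\dot y^{(r)}=0
\]
is a nontrivial linear equation for $\dot y$. We call its meromorphic solutions
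the {\sl variations} of $y$. They form a {\sl finite-dimensional} vector space
over $\C$. If a derivation $\Delta$ kills $K$ and commutes with differentiation,
then $\Delta y$ is a variation. We now construct such derivations.

Let $S_+$ and $S_-$ denote the sectors $|\arg t|<\pi/2+\varepsilon$ and
$|\arg t-\pi|<\pi/2+\varepsilon$, with $|t|$ large and $\varepsilon>0$ small.
Let $\cO_\pm$ be the ring of functions that are holomorphic in some such sector
and bounded there by $\exp(|t|^\rho)$ for some $\rho<1$.
It is closed under $d/dt$.

\begin{lemma} \label{lem:direct}
If $\sum_j e^{c_jt}h_j=0$ with distinct $c_j\in\C$ and $h_j\in\cO_+$, then every
$h_j$ is zero. The same holds for $\cO_-$.
\end{lemma}
\pf Discard the zero terms and suppose some remain. Choose a small $\phi$ for
which the numbers $\rRe(c_je^{\ri\phi})$ are distinct, with the largest at $j=1$.
Then $h_1$ decays exponentially on $\arg t=\phi$. This ray cuts $S_+$ into two
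sectors of opening less than $\pi$. By the Phragm\'en--Lindel\"of principle in
each, $h_1$ decays exponentially throughout $|\arg t|\le\pi/2$.
A holomorphic function that decays exponentially in a closed half-plane is zero,
a contradiction. \eop

Hence the rule
\[
\delta_\pm\Big(\sum_je^{c_jt}h_j\Big):=\sum_jc_je^{c_jt}h_j\qquad(h_j\in\cO_\pm)
\]
defines a derivation, commuting with $d/dt$, on the field of quotients of such
sums. Now consider functions meromorphic on the whole universal cover of a
punctured neighborhood of $t=\infty$. Call a differential field of them
{\sl stable} if $\delta_+$ and $\delta_-$ are defined on it, by restriction to
$S_+$ and $S_-$, and map it into itself. The compositum $\cM$ of all stable fields
is stable. On $\cM$ we put
\[
\Delta_n:=(\ad\delta_+)^n(\delta_--\delta_+)\qquad(n\ge0),
\]
and we let $\fd$ be the complex Lie algebra generated by the $\Delta_n$.

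Let $\cP$ be the field of convergent Puiseux series at $t=\infty$, and let $\cK$
be generated over $\cP$ by all $e^u$ with $u\in\cP$, $u=O(t)$.
Both $\delta_\pm$ kill $\cP$, and $\delta_\pm e^u=ce^u$ if $u=ct+o(t)$.
So $\cK\subset\cM$, and $\fd$ kills $\cK$.

Let $u=ct+o(t)$ be a nonconstant element of $\cP$.
If $c=0$ then $1/\vG(u)$ lies in $\cO_\pm$, so $\delta_\pm\psi(u)=0$.
If $\rRe c>0$ then $\psi(u)\in\cO_+$ and $\psi(1-u)\in\cO_-$. The signs are
reversed if $\rRe c<0$. Since $\psi(1-u)-\psi(u)=\chi(u):=\pi\cot\pi u$,
in both cases $\psi(u)\in\cM$ and
\begin{equation} \label{eqn:cot}
\Delta_n\psi^{(r)}(u)=\mp\,\partial_\tau^{\,n+1}\chi^{(r)}(u+c\tau)\big|_{\tau=0}
\in\cK\qquad(\pm\rRe c>0).
\end{equation}
Consequently $[\fd,\fd]$ kills $\psi(u)$ whenever $c=0$ or $\rRe c\ne0$.
Arguments of faster growth can be eliminated.

\begin{lemma} \label{lem:order}
Let $y$ be a quotient of two holomorphic functions bounded by $e^{O(|t|)}$.
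If $y$ is differentially algebraic over
$\cP\langle\psi(u_1),\dots,\psi(u_m)\rangle$ with nonconstant $u_j\in\cP$,
then the $u_j$ can be chosen to be $O(t)$.
\end{lemma}
\pf Call $u,v$ related if $u-\kappa v$ is constant for some $\kappa\in\Q^\times$.
For each class of related $u_j$ choose $v$ such that every member is an integer
multiple of $v$ plus a constant. The multiplication, reflection and recursion
formulas replace the class by functions $v+b$ with the $b$ distinct modulo $\Z$.
So we may assume that related $u_j$ differ by non-integral constants.

Suppose that the largest exponent of growth $\rho$ of the $u_j$ exceeds $1$.
Carry out the construction above in the variable $t'$, a generic constant
multiple of $t^\rho$. Write $u_j=c_jt'+o(t')$. The $\Delta_n$ kill $y$ and each
$\psi(u_j)$ with $c_j=0$. We claim that the $\psi^{(r)}(u_j)$ with $c_j\ne0$ and
$r\ge0$ are algebraically independent over the common kernel of the $\Delta_n$.

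Otherwise apply all $\Delta_n$ to a relation of least degree, and fix a generic
value of $t'$. By \eqref{eqn:cot}, a nontrivial linear combination of the
functions $\tau\mapsto\chi^{(r)}(u_j+c_j\tau)$ is constant. Their poles form the
progressions $(\Z-u_j)/c_j$. If two progressions share two points, then $c_i/c_j$
and $u_i-(c_i/c_j)u_j$ are rational. As $t'$ is generic, $u_i$ and $u_j$ are
related, but then the progressions are disjoint. Thus each progression has a
point of its own, and the combination has a pole. This proves the claim.

Expand the equation for $y$ as a polynomial in these independent elements.
Its coefficients give a nontrivial equation free of the $u_j$ of exponent $\rho$.
Now repeat. \eop

\section{Euler Integrals and Steepest Descent} \label{sec:euler}

In \S\S\ref{sec:euler}--\ref{sec:fin} the argument $z=x$ is constant and $f$ is of
gamma type. With a view to \S\ref{sec:res} we assume at first only that
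\begin{equation} \label{eqn:weak}
\mbox{no $\theta_i$ is a constant integer, except possibly $\theta_1\equiv1$.}
\end{equation}
We call the $s_i$ punctures and make them finite by a generic M\"obius
transformation. Put $X:=\mathbb{P}^1\setminus\{s_1,\dots,s_4\}$,
$m_i:=e^{2\pi\ri\theta_i}$ and
\[
\Theta:=\Big\{b\in\C^4:\sum b_i=0\Big\},\qquad
U_b(s):=\prod(s-s_i)^{b_i}\quad(b\in\Theta).
\]
The forms $d\log U_b$ make up the three-dimensional space $\Omega$ of forms
$Q(s)\,ds/\prod(s-s_i)$ with $\deg Q\le2$. Up to a gamma product, $f$ equals
\[
I:=\int_{\Gamma_1}U_\theta\,\omega_0,\qquad\omega_0:=\frac{ds}{(s-s_1)(s-s_2)},
\]
where $\Gamma_1$ is a simple arc from $s_1$ to $s_2$ that depends on the branch.

We use the following standard facts about twisted cycles \cite[Chapter 2]{AK}.
An integral of $U_\theta\omega$ along a path between punctures is defined by
analytic continuation in $\theta$. Its poles are simple and lie on
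$\theta_i\in\Z_{\le0}$ for the end points $s_i$. After multiplication by the
corresponding factors $m_i-1$ it is entire of exponential type.
Extend $\Gamma_1$ to a simple chain $\Gamma_1,\Gamma_2,\Gamma_3$ through
$s_1,\dots,s_4$. Every path between punctures is then homologous to a combination
of $\Gamma_1,\Gamma_2$ with coefficients in $\C[m_i^{\pm1},(m_4-1)^{-1}]$.
Finally, if no $\theta_i$ is an integer, Euler's integrals over $\Gamma_1$ and
$\Gamma_2$ form a basis of solutions of the hypergeometric equation.
In particular they do not both vanish at $x$.

Continue the differential equation for $I$ to a pole of $\theta$ on a compact
Riemann surface carrying all our algebraic functions. Let $t$ be a constant
multiple of a component of $\theta$ with the highest order of pole there. Then
\[
\theta=kt+o(t),\qquad 0\ne k\in\Theta.
\]
By Lemma \ref{lem:order} we may take all $u_j$ of the form $c_jt+o(t)$.
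Put $\Phi:=\log U_k$, and let $P_1,P_2$ be the roots of the quadratic polynomial
$Q$ belonging to $d\Phi$. A puncture $s_i$ is a root if and only if $k_i=0$.
We choose the constant in $t$ generically, so that each nonzero $c_j$ has
$\rRe c_j\ne0$ and
\begin{equation} \label{eqn:generic}
\parbox{0.8\textwidth}{no nonzero integral of $d\Phi$ over a closed path, or over
a path with both ends in $\{P_1,P_2\}$, is real.}
\end{equation}
In particular $\rRe k_i\neq0$ if $k_i\ne0$.
Call $s_i$ a {\sl sink} if $\rRe k_i>0$ and a {\sl source} if $\rRe k_i<0$.

Fix branches of the logarithms at $P_1,P_2$, and put $Z_j:=\Phi(P_j)$ and
$Z:=\diag(Z_1,Z_2)$. If $P_j$ has multiplicity $\mu$, then the equation
\[
\Phi(\xi(\zeta))=Z_j\mp\zeta,\qquad\xi(0)=P_j,\qquad\zeta>0,
\]
has $\mu+1$ solutions if $P_j\in X$, and $\mu$ solutions if $P_j$ is a puncture.
We call them the {\sl $\pm$-rays}. They are trajectories of the vector field
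$\mp\Phi'(s)^{-1}\partial_s$. By \eqref{eqn:generic} this field has no closed
orbit and no trajectory joining two roots or a root to itself.
The Poincar\'e--Bendixson theorem therefore shows that each $+$-ray stays in $X$
and tends to a sink, while each $-$-ray stays in $X$ and tends to a source.

The {\sl $\pm$-cycles} at $P_j$ are the $\mu$ differences of consecutive
$\pm$-rays if $P_j\in X$, and the $\mu$ rays themselves if $P_j$ is a puncture.
For each sign there are two cycles in all.

\begin{lemma} \label{lem:pure}
For $\omega\in\Omega$, the integral of $U_{\theta(t)}\omega$ over a $\pm$-ray from
$P_j$ is $e^{Z_jt}$ times a quotient of elements of $\cO_\pm$.
\end{lemma}
\pf Take the sign $+$. Near a sink $s_i$ the function $e^{\Phi/k_i}$ is a local
coordinate, in which the ray is a constant times $e^{-\zeta/k_i}$.
So $\xi(\zeta)$ extends to a narrow sector $|\arg\zeta|\le2\varepsilon$ and still
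tends to $s_i$. For $|\zeta|\ge1$ in this sector, $\xi^*\omega/d\zeta$ is bounded
and $|\log U_b(\xi)|\le C|b|\,|\zeta|$.
Take $b:=\theta-kt$, which is $O(|t|^\rho)$ with $0<\rho<1$. Then
\[
e^{-Z_jt}U_\theta(\xi)=e^{-t\zeta}U_b(\xi).
\]
For $t\in S_+$ rotate the path within the narrow sector so that
$\rRe(t\zeta)\ge|t\zeta|\sin\varepsilon$.
If $P_j\in X$, or if $P_j=s_1$ and $\theta_1\equiv1$, the integral is then bounded
by $\exp O(|t|^\rho)$. In the remaining case $P_j=s_l$, multiply by $m_l-1$,
a nonzero element of $\cO_+$. This replaces the part $|\zeta|\le1/|t|$ of the path
by a small loop around $s_l$, and gives the bound $\exp O(|t|^\rho\log|t|)$. \eop

Let $A\subset\Theta$ be the affine subspace defined by all relations
$\nu\cdot\theta=\mbox{const}$, $\nu\in\Z^4$, that hold along our curve.
Its direction space $V$ is defined over $\Q$ and contains $k$.
Exponentials of algebraic functions with nonconstant differences are linearly
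independent. So a Laurent polynomial in the $m_i$ that vanishes along the curve
vanishes on $A$. We may thus regard the field $\C(m)$ generated by the $m_i$
either as a field of functions on $A$ or as a subfield of $\cK$.
On it $\delta_\pm$ both act as the derivative $\partial$ in the direction $k$.

A point $\ba=(a_i)\in A$ is {\sl general} if it avoids countably many proper
analytic subsets. We compare the curve with the lines $\theta=\ba+\tau k$ through
general points. These lines satisfy \eqref{eqn:weak}, and they are resonant or
dihedral only if $\lambda$ is.

Define $\omega_1,\omega_2\in\Omega$ by polynomials with $Q_l(P_j)=\delta_{lj}$ if
$P_1\ne P_2$, and by $Q_1=1$, $Q_2=s-P_1$ otherwise.
Together with $d\Phi$ they span $\Omega$. Let $Y_\pm(\theta)$ be the matrix whose
$(j,l)$-entry is the integral of $U_\theta\omega_l$ over the $j$-th $\pm$-cycle,
and put
\[
W_\pm(\tau):=e^{-\tau Z}Y_\pm(\ba+\tau k).
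\]
For $h\in\C(s)U_{\ba}$ let $h_j(\zeta)$ be $h(\xi)-h(\xi')$ or $h(\xi)$, according
as the $j$-th $+$-cycle is $\xi-\xi'$ or $\xi$.
With $g^l:=-U_{\ba}\omega_l/d\Phi$ we have
\begin{equation} \label{eqn:laplace}
(W_+)_{jl}=\int_0^\infty e^{-\tau\zeta}g^l_j(\zeta)\,d\zeta,
\end{equation}
regularized at $\zeta=0$, and similarly for $W_-$.

By Watson's lemma, termwise integration gives complete asymptotic expansions of
$W_\pm$ in $S_\pm$. If $P_1\ne P_2$ then
\begin{equation} \label{eqn:as1}
W_\pm=\diag(b_1\tau^{-\rho_1},b_2\tau^{-\rho_2})\,\big(1+O(1/\tau)\big),
\qquad b_1b_2\ne0,
\end{equation}
where $\rho_j=1/2$ for $P_j\in X$ and $\rho_j=a_i$ for $P_j=s_i$.
If $P_1=P_2$ then
\begin{equation} \label{eqn:as2}
W_\pm=(M+o(1))\,\diag(\tau^{-\rho_1},\tau^{-\rho_2}),
\end{equation}
where $(\rho_1,\rho_2)$ is $(\frac13,\frac23)$ for $P_1\in X$ and
$(\frac{a_i}2,\frac{a_i+1}2)$ for $P_1=s_i$. In this case all exponents lie in
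$-\rho_1-\frac16\Z_{\ge0}$. Also $\det M\neq0$, because up to a nonzero factor it
is the Vandermonde determinant of the cube roots, or the square roots, of unity.
Thus $W_\pm$ is holomorphic, invertible and of polynomial growth in $S_\pm$.

Call a cycle {\sl fractional} unless it is a single ray from $s_1$ with
$\theta_1\equiv1$. For a fractional cycle, the expansions of $h_j$ at $\zeta=0$ and
of the corresponding row of $W_\pm$ contain no integer powers.
Indeed, such powers cancel in a difference of rays, and they do not occur on a ray
from $s_i$ when $a_i\notin\Z$.

\begin{lemma} \label{lem:laplace}
On a general line the following hold.
\begin{enumerate}
\item A row of $W_\pm$ belonging to a fractional cycle has infinitely many poles.
\item For each polynomial column $\bp(\tau)$ there is $h\in\C(s)U_{\ba}$ such that,
for every constant row $c=(c_1,c_2)$, the function $cW_+\bp$ is a polynomial if
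and only if $c_1h_1+c_2h_2=0$.
\end{enumerate}
\end{lemma}
\pf Assertion (1). Otherwise a polynomial multiple of the row is entire of
exponential type. It has polynomial growth in a sector of opening greater than
$\pi$, hence everywhere by the Phragm\'en--Lindel\"of principle.
So the row is rational. Having no integer powers it is zero, contrary to
invertibility.

Assertion (2). Put $D:=-\Phi'(s)^{-1}d/ds$ and $h:=p_1(D)g^1+p_2(D)g^2$.
By \eqref{eqn:laplace}, $cW_+\bp$ is the Laplace transform of a distribution on
$[0,\infty)$ that equals $c_1h_1+c_2h_2$ for $\zeta>0$.
It is a polynomial exactly when this distribution is supported at $0$. \eop

\section{Connection Matrix and a Functional Equation} \label{sec:conn}

Let $C_\pm$ be the matrices over $\C(m)$ that express the $\pm$-cycles in terms of
$\Gamma_1,\Gamma_2$. They are invertible because $W_\pm$ are.
Put $C:=C_+C_-^{-1}$. Let $\by(t)$ be the column of integrals of
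$U_{\theta(t)}\omega_0$ over the $+$-cycles. Then $I=\ell\by$, where $\ell$ is the
first row of $C_+^{-1}$.

By Lemma \ref{lem:pure}, $\delta_+\by=Z\by$ and $\delta_-(C^{-1}\by)=ZC^{-1}\by$.
So the entries of $\by$ lie in $\cM$, and
\begin{equation} \label{eqn:B}
\Delta_n\by=B_n\by,\quad B_0:=\partial C\cdot C^{-1}+CZC^{-1}-Z,\quad
B_{n+1}:=\partial B_n-[Z,B_n].
\end{equation}
The same matrices appear on a general line. There the connection matrix is
$T:=W_+W_-^{-1}=e^{-\tau Z}C(\ba+\tau k)e^{\tau Z}$, and
\begin{equation} \label{eqn:T}
\frac{d^n}{d\tau^n}\big(T'T^{-1}\big)=e^{-\tau Z}B_n(\ba+\tau k)\,e^{\tau Z}.
\end{equation}
Let $\fg$ be the Lie algebra over $\C$ generated by the $B_n$, and put
$\disc B:=2\operatorname{tr}B^2-(\operatorname{tr}B)^2$.

\begin{lemma} \label{lem:disc}
If $B\in\fg$ and $\disc B$ is not constant, then $\ell[B,B']\by=0$ for all
$B'\in\fg$.
\end{lemma}
\pf As $\fd$ kills $\C(m)$, each element of $[\fg,\fg]$ is the matrix by which some
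element of $[\fd,\fd]$ acts on $\by$. The latter kills the coefficients of the
equation for $I$. So $\ell[\fg,\fg]\by$ consists of variations of $I$.
For $2\times2$ matrices $(\ad B)^3=\disc B\cdot\ad B$.
Hence $(\disc B)^j\,\ell[B,B']\by$ is a variation for every $j\ge0$.
These functions are linearly independent unless they vanish. \eop

For the rest of this section $\lambda$ is neither resonant nor dihedral.

\begin{lemma} \label{lem:rank}
On a general line the traceless part of $T'T^{-1}$ is not entire.
\end{lemma}
\pf Suppose it is. Then $T$ is a scalar function times an entire matrix of
determinant $1$. At a distant pole of $W_+$ the matrix $W_-$ is holomorphic and
invertible, so the residue of $W_+=TW_-$ has rank two. The same holds for $W_-$.
Such poles exist by Lemma \ref{lem:laplace}.

Each row of a residue of $W_+$ is a combination of the rows
\[
r_i:=k_i^{-1}\operatorname{Res}_{s_i}(U_\theta\omega_1,\,U_\theta\omega_2),
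\]
with one term for each end of the cycle at a sink $s_i$ where
$\theta_i\in\Z_{\le0}$. So the $+$-rays reach at least two sinks, and likewise the
$-$-rays reach at least two sources. After renumbering, the sinks are $s_1,s_2$ and
the sources are $s_3,s_4$. In particular $P_1,P_2\in X$.

Some $+$-cycle joins $s_1$ to $s_2$. This is clear if $P_1=P_2$.
If it failed for $P_1\ne P_2$, the cycles would be two disjoint loops.
They would cut the sphere into three regions, each containing a $-$-ray and hence
a source, which is impossible.

Suppose that $\theta_1=-N$ is a large negative integer at a point where
$\theta_2\notin\Z$. Rank one being excluded, $r_1=0$ there.
The form $dU_\theta$ has no residue, and $\omega_1,\omega_2,d\log U_\theta$ span
$\Omega$. So $U_\theta\omega$ has no residue at $s_1$ for any $\omega\in\Omega$.
This says that the Taylor coefficients of $\prod_{i\ne1}(s-s_i)^{\theta_i-1}$ at
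$s_1$ of orders $N-2,N-1,N$ vanish. Its first-order differential equation expresses
each coefficient linearly in the preceding three. So it is a polynomial, contrary
to $\theta_2\notin\Z$.

Hence $\theta_2\in\Z$ at all such points, and the same holds with the indices
exchanged. Thus $k_2/k_1$ and $k_1/k_2$ are integers. As both points are sinks,
$k_1=k_2$, and $\theta_1-\theta_2$ is a constant integer.
Likewise $\theta_3-\theta_4\in\Z$, and so $2(\theta_1+\theta_3)\in\Z$.
The line is not dihedral, so $\theta_1+\theta_3\in\Z$.
Then $U_\theta$ is single-valued at each pole of $W_+$, and every row of the residue
is a multiple of $r_1-r_2$. This contradicts rank two. \eop

\begin{proposition} \label{prop:fe}
For general $\ba\in A$ there are a constant row $c\ne0$ and a polynomial column
$\bp\ne0$ with $cW_+\bp=0$. Consequently some $h\in\C(s)U_{\ba}$ satisfies
\begin{equation} \label{eqn:fe}
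c_1h_1+c_2h_2=0,\qquad(h_1,h_2)\ne(0,0).
\end{equation}
\end{proposition}
\pf Let $\fg_0$ be the Lie algebra of traceless parts of elements of $\fg$.
We first show that $\fg_0$ does not span $\mathfrak{sl}_2$ over $\C(m)$.
Suppose it does.

If $\disc B$ is constant for every $B\in\fg$, then the trace form has constant
values on $\fg_0$. Each element of $\fg_0$ then has constant coordinates in a
$\C(m)$-basis chosen from $\fg_0$, so $\dim_\C\fg_0=3$.
By \eqref{eqn:T} the traceless part of $T'T^{-1}$ satisfies a linear differential
equation with constant coefficients. This contradicts Lemma \ref{lem:rank}.

So some element of $\fg$ has nonconstant discriminant. Every element of $\fg$ is
then a difference of two such, and Lemma \ref{lem:disc} gives $\ell[\fg,\fg]\by=0$.
Hence $\ell B\by=0$ for all $B\in\mathfrak{sl}_2$, which is impossible since
$\ell\ne0$ and $\by\ne0$.

Therefore the values of $\fg_0$ at $\ba$ form a Lie algebra of dimension at most
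two. It is solvable, so the $B_n(\ba)$ have a common left eigenvector $c$.
By \eqref{eqn:T}, $cT'$ is proportional to $cT$. So $cT$ is a scalar function times
a constant row $c'\neq0$, and $cW_+$ is proportional to $c'W_-$.

Let $\varrho(\tau)$ be the ratio of the two entries of $cW_+$, a holomorphic map
$\C\to\mathbb{P}^1$. In each of $S_\pm$ it either tends to $\infty$ or stays bounded.
For $P_1\ne P_2$ this follows from \eqref{eqn:as1} by comparing $\rRe\rho_1$ with
$\rRe\rho_2$. For $P_1=P_2$ the two entries have expansions in
$\tau^{-\rho_1}\C[[\tau^{-1/6}]]$, not both zero by \eqref{eqn:as2}, so $\varrho$ has
a limit. Thus $\varrho$ omits a disk near $\tau=\infty$. By the
Casorati--Weierstrass theorem it is rational or identically $\infty$.
This gives $\bp$.

Take $h$ from Lemma \ref{lem:laplace}. If $h_1=h_2=0$, then $W_+\bp$ is a polynomial
column without integer powers, hence zero. This contradicts $\det W_+\ne0$. \eop

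\section{Rationality and Finite Cardinality} \label{sec:fin}

Let $J$ be the set of $+$-rays. They are between two and four distinct functions of
$\zeta$, and they do not depend on $\ba$.

\begin{proposition} \label{prop:rat}
Assume \eqref{eqn:weak}. Suppose that for general $\ba\in A$ there is a nonzero
$h\in\C(s)U_{\ba}$ such that the $h(\xi)$, $\xi\in J$, are linearly dependent over
$\C$. If $\lambda$ is not Kummer, then $A$ is a line defined over $\Q$.
For a given direction and a given $x$, only finitely many such lines occur modulo
$\Theta\cap\Z^4$.
\end{proposition}
\pf The field $E:=\C(\xi:\xi\in J)$ is closed under $d/d\zeta$ and contains the
logarithmic derivatives of the $h(\xi)$. Let $J_0\subset J$ index a minimal
dependent subfamily, so $|J_0|\ge2$. Differentiate its relation repeatedly and
apply Cramer's rule, noting that proper subfamilies have nonzero Wronskians.
This gives $h(\xi)/h(\xi')\in E$ for $\xi,\xi'\in J_0$. In other words,
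\begin{equation} \label{eqn:E}
e^{L(\ba)}\in E,\qquad\mbox{where}\quad L(b):=\log U_b(\xi)-\log U_b(\xi').
\end{equation}
For distinct rays let $N_{\xi\xi'}$ be the space of $b\in\Theta$ for which $L(b)$ is
constant. It contains $k$.

Choose $b\in V$ outside every $N_{\xi\xi'}$ that does not contain $V$.
For such a pair, the functions $e^{\kappa L(b)}$ with $\Q$-independent numbers
$\kappa$ are algebraically independent, while $E$ has finite transcendence degree.
So \eqref{eqn:E} holds at only countably many points of any line parallel to $b$.
We can therefore choose a general $\ba$ for which $V\subset N_{\xi\xi'}$ for all
pairs in $J_0$.

Suppose that $N_{\xi\xi'}$ contains independent vectors $b,b'$. The nonconstant
function $d\log U_b/d\log U_{b'}$ is a ratio of two polynomials of degree at most
two, and it takes the same value at $\xi$ and $\xi'$. So it has degree two, and
$\xi'=\iota\xi$ for its deck involution $\iota$. The two polynomials are coprime,
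so each puncture is a pole of one of the two $\iota$-invariant forms.
Hence $\iota$ permutes the punctures, and $N_{\xi\xi'}$ consists of the vectors
constant on its orbits. By dimension, $\iota$ induces a transposition $(s_i\,s_j)$,
and $N_{\xi\xi'}=\{b_i=b_j\}$.

If this happens for all pairs in $J_0$, then $|J_0|=2$, because a product of two
transpositions is even. Then $h\circ\iota/h$ is constant, so $a_i-a_j\in\Z$.
Since $V\subset\{b_i=b_j\}$, the data is Kummer.

Otherwise $V=N_{\xi\xi'}=\C k$ for some pair in $J_0$. So $A$ is a line of rational
direction. Rescale $k$ to a primitive integer vector, and rescale $\zeta$
accordingly. The rays are then branches of algebraic functions of $e^{-\zeta}$, and
$E$ is a function field of one variable. The map that sends $b$ to the divisor of
residues of $dL(b)$ has integer coefficients. Its kernel is $\C k$, since for
integral $b$ in the kernel $e^{L(b)}$ has no zeros or poles.
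By \eqref{eqn:E} the image of $\ba$ is integral. So $\ba$ lies in a lattice in
$\Theta/\C k$ that contains the image of $\Theta\cap\Z^4$ with finite index.
Given $k$ and $x$, there are finitely many choices of $E,\xi,\xi'$. \eop

For the rest of this section $\lambda$ is nonresonant, not dihedral and not Kummer.
Take $k$ primitive integral. Moving $\ba$ along $k$ multiplies $h$ by a power of
$U_k$ and preserves the form of \eqref{eqn:fe}, so we take $\ba$ rational. Put
\[
\varphi:=U_k,\qquad v_j:=\varphi(P_j),\qquad\eta:=e^{-\zeta}.
\]
The degree $n$ of the rational function $\varphi$ is the degree of the line.

Let $\Xi_j$ be the set of the $n$ local solutions $\xi(\eta)$ of
$\varphi(\xi)=v_j\eta$, and put $\Xi:=\Xi_1\cup\Xi_2\supset J$.
For $\xi\in\Xi$ choose a branch $h_\xi$ of $h(\xi)$. Let $H$ be the span of all
$h_\xi$, and let $H_0$ be the span of those with $\xi\notin J$.
Analytic continuation in $\eta$ acts on $H$ through a finite group, since $h$ is
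algebraic. It permutes $\Xi$ and the lines $\C h_\xi$ compatibly.
The local monodromy $\sigma$ at $\eta=1$ fixes $H_0$ pointwise. It moves any nonzero
$h_j$, because $h_j$ has no integer powers. So
\begin{equation} \label{eqn:H0}
H_0\ne H.
\end{equation}

We also need to know when $\varphi=\varphi_1\circ\varpi$ with both degrees at least
two. As $k$ is primitive, $\varphi_1$ has $\nu\ge3$ distinct zeros and poles.
By the Riemann--Hurwitz formula these have at least $(\nu-2)\deg\varpi+2$
preimages. So $\nu=3$, $\deg\varpi=2$, and all four $k_i$ are nonzero.
In a suitable coordinate, up to a constant,
\begin{equation} \label{eqn:sym}
\varphi=s^j(1-s^2)^l,\qquad P_2=-P_1,
\end{equation}
with $j$ even, and then $v_1=v_2$. In all other cases the monodromy group of
$\varphi$ is primitive. If $v_1\ne v_2$ it is the symmetric group $\mathfrak S_n$.
Indeed, either $n=1$, or some $P_j$ lies in $X$ and provides a transposition.

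\begin{lemma} \label{lem:v}
We have $v_1=\pm v_2$. For each $k$ this leaves finitely many values of $x$,
all algebraic.
\end{lemma}
\pf Suppose $v_1\ne\pm v_2$. We may assume that $h_2\ne0$ and that $h_1$ is a
constant multiple of $h_2$. Put $\eta_0:=v_2/v_1$.
Since $v_2\eta_0\notin\{v_1,v_2\}$, no continuation of $h_2$, and hence none of
$h_1$, branches at $\eta_0$.

At $\eta_0$ one or two sheets in $\Xi_1$ pass through $P_2$. The local monodromy
changes their $h_\xi$ by nonzero multiples of $h_2(\eta/\eta_0)$ and fixes the other
$h_\xi$, $\xi\in\Xi_1$. So the one or two sheets occurring in $h_1$ can never arrive
at $\eta_0$ with exactly one of them passing through $P_2$. As the group is
$\mathfrak S_n$, this forces $n=2$ and $P_1,P_2\in X$.
After renumbering, $k=(1,1,-1,-1)$.

A simple arc from $v_1$ to $v_2$ in $\C^\times$ lifts to a Jordan curve with one zero
and one pole of $\varphi$ on each side. By a choice of arc we can put either $s_3$
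or $s_4$ on the side of $s_1$; call it $s_i$. Along this arc $h_1$ arrives as
$h(\xi)-\kappa h(\xi')$, where one local branch of $h$ at $P_2$ is used and
$\kappa=(m_1m_i)^{\pm1}$. The local monodromy changes this by
$(1+\kappa)(h(\xi')-h(\xi))$, so $\kappa=-1$.
Thus $m_1m_3=m_1m_4=-1$ and $\lambda$ is dihedral, a contradiction.

The condition $v_1^2=v_2^2$ is an algebraic equation for $x$ over $\Q$.
It remains to see that it is not an identity. The discriminant of $Q$ is
proportional to $(p-q)^2x^2-2\{(p+q)r-2pq\}x+r^2$, so $P_1\ne P_2$ for generic $x$.
Move a puncture $s_i$ with $k_i\ne0$. Each $P_j$ is either critical for $\varphi$ or
stays fixed, so
\[
\frac{\partial}{\partial s_i}\log\frac{v_1}{v_2}
=\frac{k_i}{s_i-P_1}-\frac{k_i}{s_i-P_2}\ne0.
\]
Hence $v_1/v_2$ is not constant. \eop

The next proof uses a theorem of Jordan (see \cite[\S3.3]{DM} and the tables of
primitive groups there). A primitive group of degree $n\ge7$ that contains a
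transposition, a $3$-cycle or a double transposition contains $\mathfrak A_n$,
unless it is $GL_3(2)$ on $7$ points or $AGL_3(2)$ on $8$ points.
These two groups contain no transposition or $3$-cycle. Their double transpositions
are supported on complements of lines and on affine planes, respectively.

\begin{lemma} \label{lem:six}
We have $n\le6$.
\end{lemma}
\pf Suppose $n\ge7$.

{\bf Case 1}: $\varphi$ has the form \eqref{eqn:sym}, with $j$ even or odd.
If $j$ is odd we continue analytically in $\eta^2$ instead of $\eta$.
With $u=s^2$, the pairs $\{\pm\xi\}\subset\Xi$ are the sheets of $u^{j/2}(1-u)^l$ for
even $j$, and of $u^j(1-u)^{2l}$ for odd $j$. This map has degree at least $4$,
three zeros and poles with coprime orders, and one further, simple, critical point.
So its group is the full symmetric group.

Since $\lambda$ is not Kummer, $h(s)$ and $h(-s)$ have different multipliers at $s=1$.
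So each pair gives a plane $\Pi_\xi:=\C h_\xi+\C h_{-\xi}$. By \eqref{eqn:fe} the two
planes belonging to rays meet nontrivially. By double transitivity any two of the
planes do, and they are either all equal or all distinct.
If they are all equal, then $H=H_0$. Distinct planes that meet pairwise either lie
in one three-dimensional space or contain a common line. In the former case two
planes not belonging to rays span $H$, and again $H=H_0$.

In the latter case the common line is invariant. So a nonzero combination of $h(s)$
and $h(-s)$ is an eigenvector for all loops in the $u$-plane.
A loop around $u=1$ shows that it is a multiple of just one of the two functions.
A loop around $u=0$ exchanges them, a contradiction.

{\bf Case 2}: $\varphi$ is not of the form \eqref{eqn:sym}. Then its group is
primitive, and
\begin{equation} \label{eqn:nonprop}
\mbox{no two of the $h_\xi$, $\xi\in\Xi_j$, are proportional.}
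\end{equation}
Otherwise all would be proportional, for each $j$, and $H=H_0$.
In particular $h_1,h_2\ne0$, so $c_1c_2\ne0$.
Let $J'\subset J$ be the support of \eqref{eqn:fe} as a relation among the $h_\xi$.
It equals $J$ if $P_1\ne P_2$. Let $G$ be the group induced on $\Xi$.
Each $gJ'$, $g\in G$, is the support of a relation. Hence
\begin{equation} \label{eqn:one}
h_\xi\in H_0\quad\mbox{whenever}\quad gJ'\cap J=\{\xi\}\ \mbox{ for some }g\in G.
\end{equation}

Let $v_2=-v_1$. By Goursat's lemma, either $G\supset\mathfrak A_n\times\mathfrak A_n$
or $G$ is the graph of an automorphism of $\mathfrak S_n$.
In the first case \eqref{eqn:one} applies to every $\xi\in J$, contrary to
\eqref{eqn:H0}. In the second case the automorphism is inner, so
$\varphi\circ\iota=-\varphi$ for a M\"obius map $\iota$. This map permutes the zeros
and poles nontrivially and preserves the $k_i$. Up to sign and order, $k$ is not
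$(1,1,-2,0)$, $(1,1,1,-3)$ or $(1,1,-1,-1)$, because $n\ge7$.
So all $k_i$ are nonzero and $\iota$ induces a transposition. This is Case 1.

Let $v_2=v_1$. Then $\sigma$ acts on $\Xi$ as a transposition, a $3$-cycle or a double
transposition. If $G\supset\mathfrak A_n$, then \eqref{eqn:one} applies to every
$\xi\in J$, since $n-|J|\ge3$. This contradicts \eqref{eqn:H0}.

In the two exceptional groups $J'=J$ is the support of $\sigma$, and every pair in
$J$ has the form $gJ\cap J$. Hence $\dim H/H_0=1$.
The stabilizer of $J$ induces $\mathfrak S_4$ on $J$. So $\sigma$ has a conjugate
$\sigma'$ with the same support and a different pairing.
Both are nontrivial involutions of $H$ that fix $H_0$ pointwise.
Their product is unipotent and of finite order, so $\sigma=\sigma'$ on $H$.
Then $h_{\sigma\xi}$ and $h_{\sigma'\xi}$ are proportional for $\xi\in J$, contrary
to \eqref{eqn:nonprop}. \eop

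Consider all nonresonant data with constant argument that are neither dihedral nor
Kummer and for which $f$ is of gamma type. Let $\cS$ be a set of representatives,
modulo $\Z^3$, of the resulting pairs $(L,x)$.
By Propositions \ref{prop:fe} and \ref{prop:rat} and Lemmas \ref{lem:v} and
\ref{lem:six}, the set $\cS$ is finite, each $L$ is rational of degree at most $6$,
and each $x$ is algebraic.

\section{Varying Argument} \label{sec:vary}

Let $z$ be nonconstant. The coefficients of the equation for $f$ are single-valued
on a finitely punctured compact Riemann surface, which $z$ presents as a finite
branched cover. So there is $e\ge1$ such that the $e$-th power of every loop in
$\C\setminus\{0,1\}$ is homotopic to the image of a loop on that surface.
Continuation along such a power preserves the equation.

\begin{proposition} \label{prop:vary}
If $\lambda$ is nonresonant, $z$ is not constant and $f$ is of gamma type, then
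$\lambda$ is dihedral.
\end{proposition}
\pf Let $\by$ now be the column of Euler's integrals over $\Gamma_1,\Gamma_2$,
multiplied by $z^{\gamma/2}(1-z)^{(\alpha+\beta-\gamma+1)/2}$.
Its first entry $y_1$ is of gamma type. The monodromy matrices in $z$ have
determinant $1$, and their entries are rational in
$e^{\pi\ri\alpha},e^{\pi\ri\beta},e^{\pi\ri\gamma}$.

One of $\gamma$, $\beta-\alpha$, $\alpha+\beta-\gamma$ is a nonconstant function
$\epsilon$. The corresponding local monodromy $M$ satisfies
$M^2=\exp(2\pi\ri\epsilon R)$, where $R$ has eigenvalues $\pm1$.
For each monodromy matrix $G$ and each $j\in\Z$, the first entry of
\[
\exp(2\pi\ri ej\epsilon\,GRG^{-1})\,\by
\]
satisfies the equation $P=0$ chosen for $y_1$. Fix a generic $w$, with
$\epsilon(w)\notin\R$. The value of $P$ there is a polynomial in $j$ and
$\exp(\pm2\pi\ri ej\epsilon(w))$. It vanishes for $j\in\Z$, hence for all $j\in\C$.
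Differentiating at $j=0$, we find that $\epsilon\,(GRG^{-1}\by)_1$ is a variation of
$y_1$. So the functions $(GRG^{-1}\by)_1$ span a finite-dimensional space.

Put $\mu:=e^{2\pi\ri\epsilon}$. For a monodromy matrix $G_2$, decompose
$G_2RG_2^{-1}=R_0+R_++R_-$ according to the eigenvalues $1,\mu,\mu^{-1}$ of
conjugation by $M$. Taking $G=G_1M^jG_2$ gives the functions
\[
\phi_0+\mu^j\phi_++\mu^{-j}\phi_-\quad(j\in\Z),\qquad\phi_*:=(G_1R_*G_1^{-1}\by)_1.
\]
Their values, viewed as sequences in $j$ indexed by $w$, also span a
finite-dimensional space. Only finitely many exponentials $\mu(w)^j$ can occur in it.
As $\mu$ is not constant, $\phi_+=0$ for all $G_1,G_2$.

Suppose that the monodromy group is Zariski dense in $SL_2$ at a generic $w$.
Then $R_+(w)\ne0$ for some $G_2$, and its conjugates span $\mathfrak{sl}_2$.
This gives $\by(w)=0$, which is impossible.
So the group is not dense. It is irreducible by nonresonance, and it is infinite,
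so it normalizes a torus. Two of the three local monodromies then have trace zero.
This holds for uncountably many $w$, so $\lambda$ is dihedral. \eop

\section{Gamma Product Formulas} \label{sec:gpf}

\begin{lemma} \label{lem:had}
Let $F\ne0$ be meromorphic on $\C$, of order at most one, with $O(R)$ zeros and poles
in $|\tau|\le R$. If $F(\tau+1)/F(\tau)$ is rational, then $F$ is a gamma product.
\end{lemma}
\pf Divide by a gamma product with the same shift quotient. The result is periodic
and has finitely many zeros and poles in a period strip.
Remove them by factors $\sin\pi(\tau-\tau_j)$, which are gamma products by the
reflection formula. By Hadamard's theorem the remaining factor is $e^{a+b\tau}$. \eop

\begin{proposition} \label{prop:conv}
If nonresonant data is dihedral, Kummer or sporadic, then $f$ is a finite sum of
gamma products. In the sporadic case two suffice.
\end{proposition}
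\pf The dihedral case is classical \cite{V2}. The two local solutions at the point
with nonconstant exponent difference are products of powers of algebraic functions.
The connection formulas express each branch of $\hgF$ in terms of them.

In the Kummer case choose the coordinate in which the involution is $s\mapsto-s$ and
the punctures are $0,\infty,\pm1$. The integrand is $s^\mu(1-s^2)^\nu$ times a
polynomial. The substitution $u=s^2$ gives finitely many integrals of beta type along
a path between punctures. Each is a beta function times a Laurent polynomial in
exponentials, divided by sines.

In the sporadic case we use the notation of \S\ref{sec:fin} for a pair in $\cS$.
Let $\mathcal H$ be the first de Rham cohomology of $X$ twisted by
$U_{\ba}\varphi^\tau$, over $\C(\tau)$. It has dimension two and carries the shift
$\omega(\tau)\mapsto\varphi^2\omega(\tau+2)$. As a difference module it is the algebraic
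Mellin transform \cite{LS} of the direct image of the $D$-module $\cO_XU_{\ba}$ under
$\varphi^2:X\to\C^\times$. This map becomes finite when the punctures with $k_i=0$ are
added to $X$, and $a_i\notin\Z$ at those punctures. So the direct image is the minimal
extension of a local system. The local system has finite monodromy because $\ba$ is
rational. Hence the direct image, and with it $\mathcal H$, is semisimple.

Let $\Lambda(\omega)$ be the sum over $j$ of $c_jv_j^{-\tau}$ times the integral of
$U_{\ba}\varphi^\tau\omega$ over the $j$-th $+$-cycle. By Proposition \ref{prop:fe}
and $\det W_+\neq0$, the kernel of $\Lambda$ in $\mathcal H$ is a line.
It is stable under the shift because $v_1^2=v_2^2$.
By semisimplicity, $\mathcal H$ is a sum of two stable lines.
For a generator of either line, each period is multiplied by a rational function
under $\tau\mapsto\tau+2$. It is a quotient of entire functions of exponential type,
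so it is zero or a gamma product by Lemma \ref{lem:had}.
On any integer translate of $L$, Euler's integrand is a $\C(\tau)$-combination of the
two generators. Finally, $\tau$ is an algebraic function of $w$. \eop

Sections \ref{sec:fin} and \ref{sec:vary} give (1)$\Rightarrow$(3),
Proposition \ref{prop:conv} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear.
This proves Theorem \ref{thm:main}.

\medskip\noindent{\it Proof of Corollary} \ref{cor:iwasaki}.
Data in $\cD^-\cup\cF^-$ is nonresonant. It is not dihedral since $r$ and $r-p-q$ are
nonzero. It is not Kummer since $0<x<1$ and $p+q\ne0,2r$.
By Euler's integral and Lemma \ref{lem:had}, a solution to either problem is of gamma
type, hence sporadic. So $p:q:r$ is rational, there are finitely many possibilities
for $(p:q:r;\,x)$, and $a,b$ are rational with bounded denominators.

In $\cF^-$ the function has infinitely many poles, all in $\frac1r\Z$
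\cite[Lemma 8.3]{I2}. Its shift quotient is rational, so two poles differ by $1$.
Hence $r\in\Z$ and $p,q\in\Q$.

In $\cD^-$ we have $r\in\Z$ and $0\le a,b<1$ \cite[\S2]{I2}. This leaves finitely many
values of $(p:q:r;\,a,b;\,x)$. The same follows in $\cF^-$, because an integral
multiple of a solution is the reciprocal of a solution in $\cD^-$
\cite[Theorem 2.5]{I2}. Problems I and II are equivalent for all these data
\cite[\S2]{I2}. Once $(p:q:r;\,a,b;\,x)$ is fixed, regard the series as a function of
$\gamma$. The integer shifts of $\gamma$ with rational quotient form a subgroup of $\Z$,
whose positive elements are the admissible values of $r$.
Only its generator gives a primitive solution. \eop

\section{The Resonant Case} \label{sec:res}

We prove Theorem \ref{thm:res}. Recurrence \eqref{eqn:rec} is Gauss's contiguous relation
for $\hgF(\alpha,n;\gamma;z)$. So $f-G_N\,\hgF(\alpha,1;\gamma;z)$ is algebraic.
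This accounts for case (1) and reduces us to $N=1$.
For $\gamma\equiv1$ we have $f=(1-z)^{-\alpha}$. Otherwise
\[
f=(\gamma-1)\,z^{1-\gamma}(1-z)^{\gamma-\alpha-1}F,\qquad
F:=\int_0^zs^{\gamma-2}(1-s)^{\alpha-\gamma}\,ds.
\]
In case (2) the function is elementary. From now on we assume that (2) fails.

\begin{lemma}
If $f$ is of gamma type, then $z$ is constant.
\end{lemma}
\pf Continuation of $F$ along the commutator of the loops around $0$ and $1$ adds
Pochhammer's integral $\wp$. This is an exponential factor divided by
$\vG(2-\gamma)\vG(\gamma-\alpha)\vG(\alpha)$, so $\wp\ne0$.
The conjugates of the commutator add $\mu\wp$, where $\mu$ is any monomial in
$e^{\pm2\pi\ri\alpha},e^{\pm2\pi\ri\gamma}$.
If $z$ varies then, as in \S\ref{sec:vary}, $F+je\mu\wp$ satisfies the equation for $F$
for all $j\in\Z$, hence for all $j\in\C$. So every $\mu\wp$ is a variation of $F$.
These span an infinite-dimensional space, a contradiction. \eop

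Let $z=x$ be constant. Either \eqref{eqn:weak} holds, or one of $\gamma-\alpha$ and
$\alpha$ is a positive integer.

\begin{lemma}
Under \eqref{eqn:weak}, $f$ is of gamma type if and only if $\lambda$ is Kummer.
\end{lemma}
\pf Sufficiency follows from the substitution $u=s^2$ in Proposition \ref{prop:conv}.
For necessity we use \S\S\ref{sec:euler}--\ref{sec:fin} with $\theta_1\equiv1$ and
$P_1=s_1$. If $P_2=s_1$ too, replace the second cycle of each sign by the difference of
the two rays. Then the second cycles are fractional and have no end at $s_1$.
So $C_\pm$ are upper triangular with the same upper left entry, and
\[
C=\begin{pmatrix}1&*\\0&\kappa\end{pmatrix},\qquad
B_n=\begin{pmatrix}0&r_n\\0&\kappa_n\end{pmatrix},\qquad\kappa_0=\partial\kappa/\kappa.
\]
By Lemma \ref{lem:laplace} the second row of $W_+$ has poles at points where $W_-$ is
holomorphic. Hence $\kappa$ has poles, and $\disc B_0=\kappa_0^2$ is not constant.
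The first entry of $\ell$ is nonzero. The second entry of $\by$ is a nonzero multiple
of a beta function. So Lemma \ref{lem:disc} gives $[B_0,B_n]=0$ for all $n$.

At a general $\ba$ the row $c=(1,-r_0/\kappa_0)$ therefore annihilates every $B_n(\ba)$.
By \eqref{eqn:T}, $cT$ is a constant row $c'$. Then $cW_+=c'W_-$ has polynomial growth in
all directions, so it is rational. Choose a column of $W_+$ with nonzero second entry
and clear denominators. Lemma \ref{lem:laplace} gives $h$ with $h_1+c_2h_2=0$ and
$h_2\ne0$. If $P_2\ne s_1$ this is impossible, since $h_1$ is nonzero and has only integer
powers, while $h_2$ has none. So $P_2=s_1$, and $h(\xi)$, $h(\xi')$ are proportional for
the two rays.

Suppose that $\lambda$ is not Kummer. By Proposition \ref{prop:rat} we may take $k$
primitive integral. The map $\varphi$ has three zeros and poles, so its group is primitive,
and all $h_\xi$ are proportional. By \eqref{eqn:H0} every sheet is a ray, so $n=2$.
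The deck involution $\iota$ of $\varphi$ then exchanges two punctures and fixes the other
two, and $h\circ\iota/h$ is constant. So $\lambda$ is Kummer after all. \eop

Pfaff's transformation exchanges the two remaining cases and replaces $x$ by $x/(x-1)$.
Kummer data in these cases satisfies condition (4). The following lemma therefore
completes the proof of Theorem \ref{thm:res}.

\begin{lemma}
If $\gamma-\alpha\in\Z_{>0}$, then $f$ is of gamma type if and only if $x$ is a root of
unity.
\end{lemma}
\pf Integration by parts reduces $F$ to Lerch's function
\[
\Lambda(\alpha):=x^{-\alpha}\int_0^x\frac{s^{\alpha-1}}{1-s}\,ds,
\]
up to elementary terms and a nonzero elementary factor. A change of path has an effect
of the same kind. If $x^d=1$, the principal branch is
$-\frac1d\sum_{j=0}^{d-1}x^j\psi(\frac{\alpha+j}d)$, which is of gamma type.

Conversely, let $\Lambda$ be of gamma type. Put $\alpha=ct$ with $c$ generic and
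$\rRe c>0$. By Lemma \ref{lem:order} we may take $u_j=c_jt+o(t)$.
Let $\Lambda_+$ and $\Lambda_-$ be defined like $\Lambda$, with paths running along the
spiral $s=xe^{\zeta/c}$, $\zeta\in\R$, from $0$ and from $\infty$ to $x$.
As in Lemma \ref{lem:pure}, $\Lambda_\pm\in\cO_\pm$. Moreover
\[
\Lambda_+-\Lambda_-=\chi_0(\alpha):=
\frac{\pi x^{-\alpha}e^{\pi\ri l\alpha}}{\sin\pi\alpha}
\]
for an odd integer $l$. So \eqref{eqn:cot} holds, up to sign, with $\Lambda_+$ and $\chi_0$
in place of $\psi$ and $\chi$.

Apply all $\Delta_n$ to an equation of least degree for $\Lambda_+$, and fix a generic $t$.
We find that a nontrivial combination of the functions $\chi_0^{(r)}(\alpha+c\tau)$ equals a
constant plus a combination of the $\chi^{(r)}(u_j+c_j\tau)$.
Let $r$ be the highest order occurring on the left, and compare the polar coefficients of
order $r+1$ at $\alpha+c\tau=n\in\Z$. On the left we get a nonzero constant times $x^{-n}$.
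On the right only finitely many values occur as $n$ varies.
So $x$ is a root of unity. \eop

The derivations of \S\ref{sec:der} do not depend on the order of the hypergeometric
equation, but the later sections do. We end with the question this leaves open.

\begin{problem}
Determine the algebraic curves of parameters and arguments along which ${}_{n+1}F_n$ is of
gamma type, for $n\ge2$.
\end{problem}

\end{document}
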